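# Positive curvature, cohomogeneity two and a central circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider compact, simply connected, even dimensional manifolds of positive curvature on which a non semisimple compact group acts isometrically with cohomogeneity two. Outside dimensions 6 and 12, such a manifold is diffeomorphic to a rank one symmetric space. In these two dimensions three flag manifolds occur, and the only further candidates are explicit actions on $S^2\times S^4$ and $S^4\times S^8$. We also show that in cohomogeneity $k$ the center has dimension at most $k$, with equality only on rank one symmetric spaces.

## 1. Introduction

Throughout, $M$ is a compact, simply connected Riemannian manifold of even dimension and positive sectional curvature, and $G$ is a compact connected Lie group acting almost effectively on $M$ by isometries. We write $k=\dim M/G$ for the cohomogeneity and $Z$ for the identity component of the center of $G$. A simply connected compact rank one symmetric space is called a CROSS.

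We recall some facts on the case $k=2$, $Z\ne1$. By Berger's theorem $Z$ has a fixed point, so there is a singular orbit. Then $Q=M/G$ is a disc, whose interior consists of principal orbits and whose boundary consists of singular ones ([Br], IV.8.6). At a boundary point, the slice representation may be $\mathbb R\oplus W$, with the isotropy group transitive on the unit sphere $S(W)$. Such points form the *edges* of $Q$, and $\dim W-1$ is the *multiplicity* of the edge. At the other boundary points, the *vertices*, the slice has no fixed vector. The space $Q$ is a positively curved orbifold ([LT]) with geodesic boundary and angles at most $\pi/2$. By Gauss–Bonnet, it has at most three vertices.

Podestà and Verdiani ([PV], Theorem 3.1) proved that if $k=1$ and $Z\neq1$, then $\dim Z=1$ and $M$ is diffeomorphic to a CROSS. Their statement leaves out the Cayley plane, which must be allowed, since $U(1)\cdot Sp(3)$ acts on it with cohomogeneity one ([Iw2]). Verdiani ([V]) later removed the hypothesis on $Z$; see [GWZ] for another proof and for odd dimensions.

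For $k=2$ (a problem discussed in [A]), the results known to us need a further hypothesis. Grove and Kim ([GK]) treat actions with a fixed point, and Fang, Grove and Thorbergsson ([FGT]) treat polar actions. Wilking ([Wi2]) determines the homotopy type when $\dim M\ge18(k+1)^2=162$. Gao and Liu ([GL]) study actions of $SU(2)$ and $SO(3)$ in dimension six.

Our main result, Theorem 3.1, treats $k=2$ and $Z\ne1$ in all even dimensions. It says that $M$ is diffeomorphic to a CROSS unless $\dim M$ is 6 or 12, and it determines the possible exceptions equivariantly. Three of them are positively curved: the Wallach flags $\mathbb F^6=SU(3)/T^2$ and $\mathbb F^{12}=Sp(3)/Sp(1)^3$, and Eschenburg's twisted flag $\mathbb E^6$. The others are actions on $S^2\times S^4$ and $S^4\times S^8$, and **we have not been able to decide whether these carry invariant metrics of positive curvature**. The six dimensional case overlaps with [GL], where the same list is found for $SU(2)$ and $S^2\times S^4$ is also left open.

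Theorem 3.2 concerns every $k$. It extends both the theorem of [PV] and the even dimensional maximal symmetry rank theorem of [GS1].

The main tool is developed in §2. An edge leaving a fixed component of $Z$ is covered by a totally geodesic 2-sphere, and every root of $G$ has to appear along this sphere. This is a version of Wilking's isotropy lemma ([Wi2]), proved by the concavity argument of [PV], Lemma 3.5. A weight matching of the same kind is used for $SU(2)$ in [GL].

## 2. Totally geodesic spheres

In this section $k=2$ and $\dim Z=1$. Passing to a finite cover, we take $G$ to be the product of $Z$ and a simply connected group. We use the following classification.

**Theorem** ([HL], [St]). *Let a compact connected group act orthogonally on $V$ with cohomogeneity two and without fixed vectors. If $V$ is reducible, then $V=V_1\oplus V_2$ and the group is transitive on $S(V_1)\times S(V_2)$. If $V$ is irreducible of odd dimension, it is the representation of $SO(3)$ on $\mathbb R^5$. If $V$ is irreducible and the image has a center of positive dimension, the image is the product of the scalars $U(1)$ with one of*

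- *$SO(m)$ on $\mathbb C^m$ ($m\geq3$, $m\ne4$), $G_2$ on $\mathbb C^7$, or $Spin(7)$ on $\mathbb C^8$;*
- *$SU(2)\cdot SU(m)$ on $\mathbb C^2\otimes\mathbb C^m$ ($m\ge2$);*
- *$SU(5)$ on $\Lambda^2\mathbb C^5$, or $Spin(10)$ on $\mathbb C^{16}$.*

Let $B=G/K$ be an orbit which is a component of the fixed set $M^Z$. It is totally geodesic, orientable and even dimensional, hence simply connected by Synge's theorem. So $K=G_p$ is connected, and by Berger's theorem it contains a maximal torus $T$ of $G$. We give the slice $V$ at $p$ the complex structure for which the weights of $Z$ are positive.

For a subgroup $L$ normalized by $T$, let $\Phi(L)$ be the set of roots of $G$ whose root spaces lie in its Lie algebra. Put $\Psi=\Phi(G)\setminus\Phi(K)$, so that $|\Psi|=\dim B$.

A unit weight vector $v\in V$, of weight $\lambda$, is called a *complex direction* if $\mathbb Rv+\mathfrak kv$ is a proper complex subspace of $V$. If $V$ is irreducible, a highest weight vector is a complex direction. If $V=V_1\oplus V_2$, so is any weight vector of $V_1$ or $V_2$. Given $v$, we put
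$$A=K_v,\qquad W=(\mathbb Rv+\mathfrak kv)^\perp\subset V,\qquad T_A=(\ker\lambda)^0 .$$
Since $\mathfrak t=\mathfrak z\oplus\mathfrak t_A$, we may view weights of $T_A$ as forms on $\mathfrak t$ vanishing on $\mathfrak z$. Let $\Omega$ be the set of weights of $T_A$ on $W$, with both signs. It consists of the forms $\pm(\mu-r\lambda)$, where $\mu$ is a weight of $T$ on $W$ and $r=\mu|_{\mathfrak z}/\lambda|_{\mathfrak z}$.

**Proposition 2.1.** *The geodesic $\gamma(t)=\exp_p(tv)$ starts along an edge. It is a meridian of a totally geodesic 2-sphere, which $T$ rotates with weight $\lambda$ about $p$ and a second fixed point $q=\gamma(\ell)$. One of the following holds.*

(E1) *The segment $\gamma((0,\ell))$ lies over no vertex, and $\Psi\subset\Omega\cup\Phi(G_q)$.*

(E2) *The point $x=\gamma(\ell/2)$ lies over a vertex not fixed by $Z$. The slice at $x$ is $U\oplus W$ with $\dim U=2j+1\ge3$, and $G_x=S\cdot A$ for a simple normal subgroup $S$ acting on $U$ as $SO(2j+1)$ or $G_2$. The set $\Delta$ of the $2j$ nonzero weights of $U$ lies in $\Psi$, and the other roots of $G_x$ lie in $\Phi(A)$. For every $\beta\in\Delta$, with reflection $s_\beta$,*
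$$\beta\perp\lambda,\qquad s_\beta\Omega=\Omega,\qquad q=s_\beta p,\qquad \Psi\subset\Omega\cup\Delta\cup s_\beta\Phi(K).$$

Note that in (E2), if $\beta,\beta'\in\Delta$ are orthogonal, then $\beta\pm\beta'\in\Phi(A)$.

*Proof.* For small $t>0$ the slice at $\gamma(t)$ is $\mathbb R\gamma'\oplus W$. So $\gamma$ runs along an edge, with isotropy $A$, until it reaches a vertex.

The torus $T_A$ is maximal in $A$, because a subgroup of maximal rank contains $Z$. It has no fixed vector in $W$, because $A$ is transitive on the odd dimensional sphere $S(W)$. The roots of $G$ restrict to distinct nonzero weights of $T_A$. Hence the component of $M^{T_A}$ containing $\gamma$ is an orientable surface of positive curvature, that is, a sphere. This proves the first assertions.

Suppose that $\gamma$ first meets a vertex at $x=\gamma(t_0)$, with $0<t_0<\ell$. Then $Z\not\subset G_x$, so $G_x$ has corank one and the slice at $x$ has odd dimension. The slice is not the representation of $SO(3)$ on $\mathbb R^5$: there $A$ would act on $W=\mathbb R^2$ with reflections, whereas $A$ is complex linear on $W$. So it has two summands, one of which, $U$, has odd dimension.

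If $\dim U=1$, some element of $G_x$ acts on $U$ as $-1$, and the vectors of the other summand lie on exceptional orbits. This is impossible. Now $T_A$ fixes a vector of $U$, and it fixes only the line $\mathbb R\gamma'(t_0)$ in the slice. Hence $\gamma'(t_0)\in U$, and the other summand is $W$. The list of transitive actions on even dimensional spheres gives $S$, with set of short roots $\Delta$ and with long roots in $\Phi(A)$. (For $j=1$, both roots count as short.)

Let $\beta\in\Delta$. Its coroot lies in $\mathfrak t_A$, so $\beta\perp\lambda$. The reflection $s_\beta$ is represented by an element of the root subgroup of $\beta$ in $S$, which preserves $W$ and reverses $\gamma'(t_0)$. Thus $s_\beta\Omega=\Omega$, and this element sends $\gamma(t_0-t)$ to $\gamma(t_0+t)$. It follows that $\ell=2t_0$ and $q=s_\beta p$. Since $q\ne p$, we have $\beta\notin\Phi(K)$.

It remains to prove the two inclusions. Suppose that $\alpha\in\Psi\setminus\Omega$ is not a root of any isotropy group along $\gamma([0,\ell])$. The rest of $\gamma$ consists of $Z$-translates of this segment, so a nonzero Killing field $X$ from the root space of $\alpha$ has no zero on $\gamma$.

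The $\alpha$-weight space of $T_A$ along $\gamma$ is a parallel plane bundle with a parallel complex structure $J$. It is spanned by $X$ and by a second Killing field $Y=JX$. As $\gamma$ is orthogonal to the orbits,
$$2\langle X',JX\rangle=\langle X',Y\rangle-\langle Y',X\rangle=\pm\langle[X,Y],\gamma'\rangle=0 .$$
So $X/|X|$ is parallel, and the Jacobi equation gives $|X|''=-\sec(X,\gamma')|X|<0$. A positive function on $\mathbb R$ cannot be strictly concave. ∎

We shall also need to recover $M$ from its isotropy data. No curvature assumption is involved here. Suppose that at each vertex the slice is $V_1\oplus V_2$, with the isotropy group transitive on $S(V_1)\times S(V_2)$. By the slice theorem and the uniqueness of invariant tubular neighborhoods, the singular set has a neighborhood $\mathcal U$ made of

- a *box* $G\times_K(D(V_1)\times D(V_2))$ for each vertex, and
- a *tube* $[0,1]\times(G\times_AD(W))$ for each edge.

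The ends of the tubes are attached linearly to the faces of the boxes. Two attaching maps differ by an element of the group $\Gamma$ of equivariant isometric automorphisms of the bundle $G\times_AW$, and only the component of this element matters. The complement of $\mathcal U$ is $D^2\times G/H$, where $H$ is the principal isotropy group.

**Lemma 2.2.** *Suppose that some edge leaves $B$ in a complex direction.*

(a) *The $G$-manifold $\mathcal U$ determines $M$ up to equivariant diffeomorphism.*

(b) *For this edge, let $\mathcal W_\lambda$ be the group of Weyl elements of $G$ fixing $\lambda$ and preserving $\Phi(A)$. If $A$ is connected, then $\pi_0(\Gamma)$ embeds in the quotient of $\mathcal W_\lambda$ by the Weyl group of $A$.*

*Proof.* (a) Diffeomorphisms of $S^1$ extend to $D^2$, and constant loops extend too. So two ways of attaching $D^2\times G/H$ differ essentially by a class in $\pi_1(N(H)/H)$.

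The group $Z$ and the unit scalars of $W$ generate a 2-torus in $\Gamma$. It acts effectively on the sphere bundle $G/H$, so it is a subgroup of $N(H)/H$. It is a maximal torus there, because $\operatorname{rk}G-\operatorname{rk}H=2$. Hence every class in $\pi_1(N(H)/H)$ is represented by a loop in this torus. Such a loop defines an automorphism of the tube which is the identity near its ends. This automorphism extends to $\mathcal U$ and absorbs the difference.

(b) The kernel of $\Gamma\to N(A)/A$ is the centralizer of $A$ in $O(W)$, which is $U(1)$ or $Sp(1)$. The centralizer of $T_A$ in $G$ is $T$, so $Z\subset\Gamma$ maps onto the identity component of $N(A)/A$. Every component of $N(A)/A$ is represented by an element normalizing $T_A$, and this gives an element of $\mathcal W_\lambda$. ∎

## 3. Manifolds of positive curvature

We first describe the exceptional actions. The group $U(2)$ acts isometrically with cohomogeneity two on $\mathbb F^6$ and on $\mathbb E^6$ ([GSZ]). So does $U(1)\cdot Sp(2)\subset Sp(3)$ on $\mathbb F^{12}$.

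For $G=S^1\times SU(2)$, let $z$ and $\varepsilon$ be the standard weights of the two factors, and put
$$X_c=G\times_TS\big(\mathbb C_{z+c\varepsilon}\oplus\mathbb C_{z+(c+2)\varepsilon}\oplus\mathbb R\big),\qquad c\ge-1 .$$
This is the sphere bundle of a rank five bundle over $S^2$ with $w_2=0$, so it is diffeomorphic to $S^2\times S^4$. For $G=S^1\times Sp(2)$, put $Y=S(\mathbb R^5)\times S(\mathbb H^2\oplus\mathbb R)$, where $Sp(2)$ acts diagonally and $S^1$ multiplies $\mathbb H^2$ on the right. Actions are compared up to finite covers and automorphisms of $G$.

**Theorem 3.1.** *Let $M$ be a compact, simply connected, even dimensional Riemannian manifold of positive sectional curvature. Let a compact, connected, non semisimple group act on $M$ almost effectively and isometrically with cohomogeneity two. Then one of the following holds:*

1. *$M$ is diffeomorphic to a CROSS;*
2. *$M$ is equivariantly diffeomorphic to $\mathbb F^6$, $\mathbb E^6$ or $\mathbb F^{12}$;*
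3. *$M$ is equivariantly diffeomorphic to some $X_c\cong S^2\times S^4$ or to $Y\cong S^4\times S^8$.*

*In particular, $M$ is diffeomorphic to a CROSS if $\dim M\neq6,12$.*

**Theorem 3.2.** *Let $M$ be as above, and let a compact connected group act almost effectively and isometrically with cohomogeneity $k\ge1$. Then $\dim Z\le k$. If equality holds, $M$ is diffeomorphic to a CROSS.*

The bound is attained by $U(n_1)\times\dots\times U(n_k)$ acting on $\mathbb{CP}^{n_1+\dots+n_k}$. The flags show that the last assertion fails for $\dim Z=k-1$.

We use the following results on compact positively curved manifolds.

**Theorem** ([GS2], [GK]). *Let a compact connected group of isometries of a simply connected manifold fix a point. If it acts with cohomogeneity one or two on the orthogonal complement of its fixed space at that point, the manifold is diffeomorphic to a CROSS.*

**Theorem** ([V]; [GWZ], §2). *An even dimensional, simply connected manifold of cohomogeneity one is equivariantly diffeomorphic to a CROSS with a linear action. Moreover, the isotropy algebras along a normal geodesic span the Lie algebra of the group.*

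**Theorem** ([Fr], [Wi1]). *In dimension $n$, two compact totally geodesic submanifolds meet if their dimensions add up to at least $n$. The inclusion of one of codimension $c$ is $(n-2c+1)$-connected.*

**Theorem** ([Wa]). *The simply connected, almost effective homogeneous spaces of positive even dimension are given by the pairs*
$$(SU(n+1),U(n)),\quad(Spin(2n+1),Spin(2n)),\quad(G_2,SU(3)),$$
$$(Sp(n+1),Sp(1)Sp(n)),\quad(Sp(n+1),U(1)Sp(n)),\quad(F_4,Spin(9)),$$
$$(SU(3),T^2),\quad(Sp(3),Sp(1)^3),\quad(F_4,Spin(8)).$$

From now on we assume that **$M$ is not diffeomorphic to a CROSS**. The first of these theorems then gives:

$(*)$ *No closed connected subgroup of $G$ fixes a point and acts with cohomogeneity one or two on the complement of its fixed space there.*

We also record a consequence of the list of transitive actions on spheres.

$(**)$ *Let a compact group act complex linearly on $V_1\oplus\dots\oplus V_m$, transitively on the product of the unit spheres. If $\dim_{\mathbb C}V_i\ge2$, exactly one connected simple normal subgroup $L_i$ acts nontrivially on $V_i$. It acts as $SU(r)$ on $\mathbb C^r$ or as $Sp(r)$ on $\mathbb H^r$, and it acts trivially on the other summands.*

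The last point holds because otherwise the modulus of an $L_i$-invariant pairing of two summands would be a further invariant.

Until the proof of Theorem 3.2, we assume $k=2$ and $\dim Z=1$. By $(*)$, $G$ has no fixed point.

**Lemma 3.3.** *Every component of $M^Z$ is an orbit.*

*Proof.* Otherwise some component $N$ has cohomogeneity one. It is simply connected, hence a CROSS with a linear action. Let $A$ be the isotropy group of a regular point of $N$. It is transitive on the unit sphere of the normal space $\nu$ of $N$. By $(*)$ we have $\dim_{\mathbb C}\nu\ge2$, and the subgroup $L\subset A$ given by $(**)$ acts nontrivially on $N$.

Each isotropy group along a normal geodesic of $N$ has exactly one simple normal subgroup acting nontrivially on $\nu$. If this were always $L$, all these isotropy algebras would normalize $L$. Then $L$ would be normal in $G$, hence trivial on $N$. So there is a singular point $x\in N$ for which this subgroup is some $L'\ne L$. Put $K=G_x$, and let $U$ be the slice at $x$ in $N$, so that $K/A=S(U)$.

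The group $L$ is normal in $A$ but not in $K$, so it acts nontrivially on $U$. Therefore so does $L'$. Since $L$ and $L'$ are both transitive on $S(\nu)$, either they are isomorphic or $(L,L')=(Sp(m),SU(2m))$. The list of transitive actions on spheres leaves two possibilities:

- $K^0$ acts on $U=\mathbb H^r$ as $Sp(r)Sp(1)$, with $L'\cong Sp(1)$ and $\nu=\mathbb C^2$;
- $K^0$ acts on $U=\mathbb R^6$ as $SO(6)$, with $L'=SU(4)$ and $\nu=\mathbb C^4$.

In both cases $\dim U$ is even and at least 4, and $U$ has no $K^0$-invariant complex structure.

We now use the classification of cohomogeneity one actions on even dimensional CROSSes ([HL], [Ta], [Iw1], [Iw2]). A singular orbit of even codimension at least 4 is a complex submanifold of $\mathbb{CP}^l$, or $\mathbb{CP}^l\subset\mathbb{HP}^l$, or a point, or one of the totally geodesic submanifolds below. The first two kinds have complex normal spaces, and $G$ has no fixed point. We go through the remaining possibilities for $Gx$.

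(a) $S^{2j}\subset S^{2l}$. Here $N=S(\mathbb R^{2j+1}\oplus U)$ and $G=G_0\times G_1$, where $G_1$ is the simple factor acting on $\mathbb R^{2j+1}$. Suppose that $G_1$ acts nontrivially on $U$. Then the image of $G$ in $SO(U)$ is larger than that of $K^0$. As $Sp(r)Sp(1)$ is a maximal connected subgroup of $SO(4r)$ for $r\ge2$, this image is $SO(4r)$ with $r\geq 2$. But $G_1$ has type $B$ or $G_2$, a contradiction. So $G_1$ is trivial on $U$ and $L'\subset G_0$. Then $G_0$ fixes $Gx$ pointwise and has cohomogeneity two on $U\oplus\nu$, against $(*)$.

(b) $\mathbb{HP}^j\subset\mathbb{HP}^l$. The group $G$ has a factor $Sp(j+1)$. This factor acts trivially on the complementary space $\mathbb H^{l-j}$, since otherwise the two representations would be equivalent and there would be a second invariant. Its subgroup $Sp(j)\subset K$ is then trivial on $U$. So it differs from $L'$ and is trivial on $\nu$. It acts on $T_xM$ as $\mathbb H^j$ plus a trivial summand, against $(*)$.

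(c) $\mathbb{RP}^l\subset\mathbb{CP}^l$. The group $G$ acts on $N$ through $SO(l+1)$, since $G_2$ would give a complex slice. So $K$ acts on $U$ as $O(l)$, with $l=4$ or $6$. An element of determinant $-1$ exchanges the two simple factors of $SO(4)$, or turns the representation $\mathbb C^4$ of $SU(4)$ into its dual. Both are incompatible with a complex linear action of $K$ on $\nu$.

(d) $\mathbb{OP}^1\subset\mathbb{OP}^2$. The other singular orbit is a fixed point of $G$.

(e) $\mathbb{HP}^2\subset\mathbb{OP}^2$. Here $\nu=\mathbb C^2$, so $\dim M=20$ and the inclusion $N\subset M$ is 13-connected. Hence $H^8(M)=\mathbb Z$ and $H^{12}(M)=0$, against Poincaré duality. ∎

For a component $B=G/K$ of $M^Z$ we now write $G=G_0\times G_1$ and $K=G_0\times H_1$. Here $G_0\supset Z$ acts trivially on $B$, and $(G_1,H_1)$ is one of Wallach's pairs. The root spaces of $\Psi$ generate $\mathfrak g_1$.

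**Lemma 3.4.** *If the slice $V$ is reducible, then $G_0=Z$, the group $G_1$ has no fixed point, and $(B,V)$ appears in Table 1.*

| n. | $B$ | $G_1$ | $V_1\oplus V_2$ | $\dim M$ |
|---|---|---|---|---|
| 1 | $S^2$ | $SU(2)$ | $\mathbb C\oplus\mathbb C$ | $6$ |
| 2 | $\mathbb F^6$ | $SU(3)$ | $\mathbb C\oplus\mathbb C$ | $10$ |
| 3 | $\mathbb{CP}^n$, $n\ge2$ | $SU(n+1)$ | $\mathbb C\oplus\mathbb C^n$ | $4n+2$ |
| 4 | $S^6$ | $G_2$; $Spin(7)$ | $\mathbb C\oplus\mathbb C^3$; $\mathbb C\oplus\mathbb C^4$ | $14$; $16$ |
| 5 | $\mathbb{CP}^{2n+1}$, $n\ge1$ | $Sp(n+1)$ | $\mathbb C\oplus\mathbb H^n$ | $8n+4$ |
| 6 | $S^4$ | $Sp(2)$ | $\mathbb H\oplus\mathbb H$ | $12$ |
| 7 | $\mathbb{HP}^n$, $n\ge2$ | $Sp(n+1)$ | $\mathbb C\oplus\mathbb H^n$; $\mathbb H\oplus\mathbb H^n$ | $8n+2$; $8n+4$ |
| 8 | $\mathbb F^{12}$ | $Sp(3)$ | $\mathbb C\oplus\mathbb H$; $\mathbb H\oplus\mathbb H$ | $18$; $20$ |

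*Table 1*

*Proof.* By $(*)$, a subgroup $L_i$ as in $(**)$ cannot lie in $G_0$. So the semisimple part of $G_0$ acts trivially on $T_pM$, and $G_0=Z$. If $G_1$ fixed a point, it would be the identity component of the isotropy group there, and it would violate $(*)$.

If $V=\mathbb C\oplus\mathbb C$, then $H_1$ must have a center of positive dimension. Next, the factor $SU(n)$ or $Sp(n)$ in the isotropy group of a projective space acts on $T_pB$ as its standard representation plus a trivial one. The same holds for each factor $Sp(1)$ in the isotropy group of $S^4$. By $(*)$, these factors act nontrivially on $V$. Going through Wallach's list with $(**)$ now gives the table. ∎

For $G_1=SU(n+1)$ or $Sp(n+1)$ we write $\varepsilon_0,\dots,\varepsilon_n$ for the standard weights. When $B$ is a projective space, $0$ is the index distinguished by $K$.

**Lemma 3.5.** *The slice $V$ is reducible.*

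*Proof.* Suppose that $V$ is irreducible. Some simple factor $L$ of $H_1$ acts nontrivially on $V$, since otherwise $G_0$ would have the same orbits in $V$ as $K$, against $(*)$. By Wallach's list, $L$ is not $G_2$ or $Spin(7)$. Take a highest weight vector $v$. It is not fixed by $L$, so
$$\Phi(A)\cap\Phi(G_1)\subsetneq\Phi(H_1).\tag{3.1}$$

In the remaining representations $W$ is, in the order of §2, the line of weight opposite to the highest one, $\mathbb C^{m-1}$, $\Lambda^2\mathbb C^3$ or $\mathbb C^5$. For $SO(3)$, the elements of $\Omega$ are twice a root. In all other cases they are sums of two orthogonal roots of $K$, each long in its simple factor of $K$. In Wallach's list, a long root of a simple factor of $H_1$ is long in $G_1$. Hence $\Omega\cap\Psi=\emptyset$.

*Case* (E1). We get $\Psi\subset\Phi(G_q)$, so $G_1\subset G_q$ and $G_1$ acts trivially on the component $Gq$. By Lemma 3.4, the slice at $q$ is irreducible. Both $G_1$ and, as above, a second simple factor of $G_q$ act nontrivially on it. So it is $\mathbb C^a\otimes\mathbb C^b$, with $G_1=SU(a)$ acting on $\mathbb C^a$. As $\gamma'(\ell)$ is a weight vector, $A$ contains $SU(a-1)$. But $H_1$ is $U(a-1)$ or a torus, and this contradicts (3.1).

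*Case* (E2). Now $\Psi\subset\Delta\cup s_\beta\Phi(K)$ for each $\beta\in\Delta$. We go through Wallach's list.

(a) If $B$ is a sphere or a flag, $\Phi(K)$ is invariant under the Weyl group. Then $\Delta=\Psi$, so $S=G_1$ and $\Phi(H_1)\subset\Phi(A)$, against (3.1).

(b) If $B=F_4/Spin(9)$, then $\Psi$ consists of 16 short roots, while $s_\beta\Phi(K)$ contains only 8 short roots of $F_4$. So $j\ge4$ and $\mathfrak{so}(8)\subset\mathfrak a$. But $V=\mathbb C^9$, and the semisimple part of $\mathfrak a$ is $\mathfrak{so}(7)$.

(c) Let $B=\mathbb{CP}^{2n+1}$, or $B=\mathbb{HP}^n$ with $n\ge2$, where $G_1=Sp(n+1)$. If $\Delta=\{\pm2\varepsilon_0\}$, then $s_\beta$ preserves $\Phi(K)$ and the inclusion fails. So we may take $\beta=\varepsilon_0-\varepsilon_1$. The root $\varepsilon_0+\varepsilon_1\in\Psi$ is fixed by $s_\beta$, hence lies in $\Delta$. Therefore $2\varepsilon_0,2\varepsilon_1\in\Phi(A)$. It follows that $B=\mathbb{HP}^n$ and that its factor $Sp(1)$ is trivial on $V$. So $L=Sp(2)$ and $V=\mathbb C^5$. The extremal weights $\pm\varepsilon_1\pm\varepsilon_2$ of this representation are not orthogonal to $2\varepsilon_1$, a contradiction.

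(d) If $B=SU(n+1)/U(n)$ with $n\geq2$, then $L=SU(n)$ and we may take $\beta=\varepsilon_0-\varepsilon_i$. Write the $G_1$-component of an element of $\Omega$ as $\sum m_l\varepsilon_l$ with $\sum m_l=0$. We always have $m_0=0$. On the other hand, the description of $W$ shows that $m_i\ne0$ for some element of $\Omega$. This contradicts $s_\beta\Omega=\Omega$. ∎

Thus $G=Z\times G_1$, and every component of $M^Z$ appears in Table 1. We denote by $z$ the standard weight of $Z$, and by $az$, $bz$ ($a,b>0$) its weights on $V_1$, $V_2$. The edge *along* $V_1$ has $v\in V_1$ and $W=V_2$, and symmetrically for $V_2$.

At a vertex fixed by $Z$ both multiplicities are odd. At a vertex $x$ as in (E2), one is odd and the other is even. Since $Q$ has at most three vertices, we obtain the following alternative.

$(\dagger)$ *Either all vertices are fixed by $Z$, or $Q$ is a triangle, $B=M^Z$, and both edges at $B$ are of type* (E2).

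**Lemma 3.6.** *Cases (2), (4), (7) and (8) of Table 1 do not occur.*

*Proof.* In cases (2) and (8), Frankel's theorem and the table show that $M^Z=B$. In case (4), all components of $M^Z$ are of the same kind. So in these three cases $\Phi(G_q)=\Phi(K)$, and Proposition 2.1 gives
$$\dim B\le\dim W+|\Delta|,$$
where $\Delta=\emptyset$ for (E1). This fails in case (2), where the right side is at most $2+2$. It fails in case (8), where the right side is at most $4+6$.

In case (4), the edge along $V_2$ gives $|\Delta|\ge4$. For $G_1=G_2$ this forces $S=G_1$, which then fixes a point. For $G_1=Spin(7)$ it gives two orthogonal roots in $\Phi(A)$, whereas $\Phi(A)$ has type $A_2$.

Consider case (7) with $V_1=\mathbb C$. For the edge along $V_1$ we have $H_1\subset A$, and $\Omega=\{\pm\varepsilon_i\}$ contains no root. So some isotropy algebra along $\gamma$ contains $\mathfrak h_1$ and a root space of $\Psi$. It then contains $\mathfrak g_1$, which is impossible.

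Consider case (7) with $V_1=\mathbb H$, and take the edge along $V_2$. Then $\lambda=bz+\varepsilon_1$ and $\Omega=\{\pm\varepsilon_0\pm\frac ab\varepsilon_1\}$. In (E2), the condition $\beta\perp\lambda$ gives $\beta=\pm\varepsilon_0\pm\varepsilon_i$ with $i\ge2$, and $s_\beta$ does not preserve $\Omega$.

In (E1), $G_q$ has the roots $\varepsilon_0\pm\varepsilon_i$ for $i\ge2$. So $Gq$ belongs to case (5) or (7), and the factor $Sp(n)$ of $G_q$ is the one on the indices different from 1. The weight $\lambda$ vanishes on the maximal torus of this factor. Hence $\gamma'(\ell)$ lies in the first summand of the slice at $q$, and this factor is contained in $A$. That is absurd, since $A\subset K$ and $\varepsilon_0+\varepsilon_2\notin\Phi(K)$. ∎

In each of the four remaining cases we shall find $a=b$. The subgroup of order $a$ in $Z$ then acts trivially on $M$, and we divide by it to get $a=b=1$. The groups $A$ are then connected, so Lemma 2.2(b) applies.

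The isotropy data below are derived using only the description of $M^Z$ and the fact that $G_1$ has no fixed point. So the derivation is also valid for the linear models with which we compare $M$. For those models it suffices to check $M^Z$ and its normal weights.

**Lemma 3.7.** *Case (3) does not occur.*

*Proof.* Let $\lambda_1=az+c\varepsilon_0$ be the weight of $V_1$. Along $V_1$ we have $SU(n)\subset A$, and $SU(n)$ together with any root space of $\Psi$ generates $G_1$. So this edge is of type (E1), with $G_q=K$ and $\Psi\subset\Omega$. After applying an outer automorphism of $G_1$ if necessary, the weights of $V_2$ are $\frac ba\lambda_1+\varepsilon_i-\varepsilon_0$ for $i\geq1$.

By $(\dagger)$ all vertices are fixed by $Z$. The multiplicities $1$ and $2n-1$ alternate, so $Q$ is a bigon.

Take the edge along $V_2$, with weight $\lambda_2=\frac ba\lambda_1+\varepsilon_1-\varepsilon_0$ and second pole $q'$. Here $\Omega=\{\pm\frac ab(\varepsilon_1-\varepsilon_0)\}$. So $G_{q'}$ has the roots $\varepsilon_i-\varepsilon_0$ for $i\geq 2$, which means that
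$$q'=s_{\varepsilon_0-\varepsilon_1}q.\tag{3.2}$$
The root $\varepsilon_1-\varepsilon_0$ must now lie in $\Omega$. Hence $a=b$, and we normalize $a=b=1$.

By the same argument, the weights at $q$ are $z+c\varepsilon_0$ and $z+c\varepsilon_0+\eta(\varepsilon_i-\varepsilon_0)$, with $\eta=\pm1$. By (3.2), the weight $\lambda_2=z+(c-1)\varepsilon_0+\varepsilon_1$ equals $z+c\varepsilon_1+\eta(\varepsilon_i-\varepsilon_1)$ for some $i\ne1$. This forces $i=0$ and $c=1+\eta\in\{0,2\}$.

So $c$ determines both boxes. By Lemma 2.2(b), $\Gamma$ is connected for the first edge, and also for the second edge if $c=0$. If $c=2$, the second edge has at most two attaching maps up to isotopy. They differ by $s_{\varepsilon_0-\varepsilon_1}$, and only one of them satisfies (3.2). By Lemma 2.2(a), $c$ determines $M$.

The values $c=0$ and $c=2$ are realized by $\mathbb P(\mathbb C^{n+1}\oplus\mathbb C^{n+1})$ and $\mathbb P(\mathbb C^{n+1}\oplus\overline{\mathbb C}{}^{n+1})$, with $Z$ acting on the first summand. So $M\cong\mathbb{CP}^{2n+1}$, contrary to our assumption. ∎

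**Lemma 3.8.** *Case (5) does not occur.*

*Proof.* The edge along $V_2$ has multiplicity one, so it cannot end at a vertex of case (6). It cannot end at $B$, whose other multiplicity is $4n-1$. By Frankel's theorem there is no second component of case (5). Hence, by $(\dagger)$, both edges at $B$ are of type (E2).

Write the weights of $V_1$ and $V_2$ as $az+c\varepsilon_0$ and $bz+d\varepsilon_0\pm\varepsilon_i$. Along $V_1$ we have $Sp(n)\subset A$, and $G_1$ fixes no point, so $\Delta=\{\pm2\varepsilon_0\}$. Then $c=0$. The roots $\varepsilon_0\pm\varepsilon_i$ must lie in $\Omega$, so $d=\pm1$, and we may take $d=1$.

Along $V_2$ we have $\lambda=bz+\varepsilon_0+\varepsilon_1$, so $\Delta=\{\pm(\varepsilon_0-\varepsilon_1)\}$. The root $\varepsilon_0+\varepsilon_1$ is fixed by $s_\beta$, so it lies in $\Omega=\{\pm\frac ab(\varepsilon_0+\varepsilon_1)\}$. Thus $a=b$, and we normalize $a=b=1$.

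For both edges, the connected group $G_x=S\cdot A$ and its slice representation are now known. The centralizer of $A$ in $O(W)$ is connected. So the union of the three boxes and these two tubes is determined.

It remains to attach the third tube. The edge along $V_1$ ends at a point $x$ with $G_x=Sp(1)\times Sp(n)$ and slice $\mathbb R^3\oplus\mathbb H^n$. So the third edge has $W=\mathbb R^3$ and isotropy group
$$A_3=\{\operatorname{diag}(u,u):u\in Sp(1)\}\times Sp(n-1).$$
The principal isotropy group $H$ is the subgroup with $u\in U(1)$. The group $\Gamma$ of this edge is generated by $-1\in O(\mathbb R^3)$ and by the right translations by $Z\times O(2)$, where $O(2)\subset Sp(2)$.

The bundle $\partial\mathcal U\to S^1$ with fiber $G/H$ extends over a disc. Hence two admissible attaching maps differ by an element of $\Gamma$ which acts on $G/H$ through the identity component of $N(H)/H$. The elements of $Z\times O(2)$ do so, since they lie in the connected group $Z\times U(2)$, which centralizes $H$. The element $-1\in O(\mathbb R^3)$ does not, since it inverts the central circle of $H$.

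So at most two components of $\Gamma$ are involved, and the nontrivial one is represented by $\operatorname{diag}(-1,1)\in O(2)$. This element is induced by the automorphism $(y,w)\mapsto(y,-w)$ of $\mathbb R^3\oplus\mathbb H^n$, acting on the box at $x$. On the other face of that box, the automorphism is multiplication by the scalar $-1$, which is isotopic to the identity. Hence $\mathcal U$ is unique, and by Lemma 2.2(a) so is $M$.

Now let $U(1)\cdot Sp(n+1)\subset U(2n+2)$ act on $\mathbb{HP}^{2n+1}$. The fixed set of the center is $\mathbb{CP}^{2n+1}$, with normal weights $z$ and $z+\varepsilon_0\pm\varepsilon_i$. So $M\cong\mathbb{HP}^{2n+1}$, contrary to our assumption. ∎

**Lemma 3.9.** *In case (1), $M$ is $\mathbb F^6$, $\mathbb E^6$ or some $X_c$. In case (6), we have $a=b$, and $M$ is $\mathbb F^{12}$ or $Y$.*

*Proof.* *Case (1).* An edge of type (E2) would give a fixed point of $G_1$. So all vertices are fixed by $Z$, and $2\varepsilon\in\Omega$ for both edges at $B$. If $\lambda_1,\lambda_2$ are the weights of $V$, this says
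$$\lambda_2-\tfrac ba\lambda_1=\pm2\varepsilon,\qquad\lambda_1-\tfrac ab\lambda_2=\pm2\varepsilon .$$
Thus $a=b$. After normalization, the weights at each vertex are $z+c\varepsilon$ and $z+(c+2)\varepsilon$ for some $c$.

Label an edge of weight $z+c\varepsilon$ by $|c|$. The two labels at a vertex either differ by 2 or both equal 1, and they determine the box. The possible labelled polygons are therefore
$$(1),\qquad(|c|,c+2)\ \text{ with }c\ge-1,\qquad(1,1,1),\qquad(1,1,3).$$
By Lemma 2.2 each of them determines $M$, except that the bigon $(0,2)$ may give two manifolds.

The monogon is realized by $S^6=S(\mathbb C^2\oplus\mathbb R^3)$, and the bigons by the $X_c$. The second manifold for $(0,2)$ is $\mathbb P(\mathbb C^2\oplus\mathbb C^2)$. The sphere and the projective space are excluded by assumption.

Our analysis applies to $\mathbb F^6$ and $\mathbb E^6$, which have $b_2=2$ and are not diffeomorphic to each other ([Es]). So they realize the two triangles.

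*Case (6).* The weights are $az\pm\varepsilon_0$ and $bz\pm\varepsilon_1$, and $\Psi=\{\pm\varepsilon_0\pm\varepsilon_1\}$. No root of $\Psi$ is orthogonal to $az+\varepsilon_0$, so all vertices are fixed by $Z$. By Lemma 3.8 they all belong to case (6). Hence $\Psi\subset\Omega=\{\pm\varepsilon_1\pm\frac ba\varepsilon_0\}$, and $a=b$.

All boxes are now isomorphic, and $\Gamma$ is connected by Lemma 2.2(b). So the number of vertices determines $M$. One vertex gives $S^{12}=S(\mathbb H^2\oplus\mathbb R^5)$, which is excluded. Two vertices give $Y$. Three vertices give $\mathbb F^{12}$, on which $Z$ fixes three copies of $S^4$. ∎

This proves Theorem 3.1 when $\dim Z=1$. The remaining case follows from Theorem 3.2, which we now prove.

*Proof of Theorem 3.2.* Let $p$ be a fixed point of a maximal torus, and put $K=G_p$. The group $Z\subset K$ acts trivially on $B=Gp$, hence almost effectively on the slice $V$. Decompose $V=V^Z\oplus V_1\oplus\dots\oplus V_m$ into weight spaces of $Z$, so that $m\ge\dim Z$. The norms of the components are independent invariants of $K$. Therefore $k\ge m\ge\dim Z$.

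Suppose that $\dim Z=k$. Then $V^Z=0$, $m=k$, the weights are independent, and $K$ is transitive on $S(V_1)\times\dots\times S(V_k)$. In particular $B$ is a component of $M^Z$. For $k=1$ we apply [PV] or [V]. So let $k\ge2$, and assume again that $M$ is not diffeomorphic to a CROSS.

No $V_i$ is a complex line, since otherwise the circle in $Z$ on which the other weights vanish would violate $(*)$. By $(*)$ and $(**)$, the group $H_1$ has $k$ distinct simple factors $L_i$, with $L_i$ transitive on $S(V_i)$. By Wallach's list, either $k=2$ and $B$ is $S^4$, $\mathbb{HP}^n$ or $\mathbb F^{12}$, or $k=3$ and $B=\mathbb F^{12}$.

Let $k=3$. The subtorus of $Z$ on which the first weight vanishes has a fixed component $N\supset B$ of dimension 16 and cohomogeneity one. The inclusion $B\subset N$ is 9-connected, so $b_4(N)=2$. But $N$ is a CROSS, a contradiction.

Let $k=2$. Choose a circle $Z_1\subset Z$ whose weights $a,b$ on $V_1,V_2$ are positive and different. The group generated by $Z_1$ and the semisimple part of $G$ contains $L_1\times L_2$, so it still has cohomogeneity two. Moreover, $B$ is a component of $M^{Z_1}$, and it belongs to case (6), (7) or (8) of Table 1. Lemma 3.6 excludes the last two cases, and Lemma 3.9 requires $a=b$ in the first. This contradiction completes the proof. ∎
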